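\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\Hl}{\mathcal H^\ell}
\newcommand{\e}{\varepsilon}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\,\lfloor\,}
\DeclareMathOperator{\im}{im}

\title[Integral representation under constant rank constraints]{Integral representation for functionals with linear growth under constant rank differential constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

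\begin{document}

\begin{abstract}
We study local, lower semi-continuous functionals of $\B u$ with linear growth and continuous dependence on the position, where $\B$ is a constant rank operator of any order.

For every such operator we identify the energy of the absolutely continuous part, of the Cantor part and of the rectifiable parts, of all dimensions, of the measure $\B u$. The Cantor density is the recession function of the bulk density. This gives a complete integral representation for all $\mathbb C$-elliptic operators, for all operators with a first order annihilator, which covers divergence-free matrix fields and closed currents with vector multiplicities, and for all constant rank operators in the plane.

\noindent 2020 AMS subject classifications: 49J45, 49Q20, 35E20
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many variational models allow a field either to spread over a volume or to concentrate on a set of lower dimension, at different costs. In cohesive fracture this field is the strain, and in grade two materials it is the hessian; both may concentrate on surfaces. In the theory of dislocations and in branched transport it is a divergence-free measure, which may concentrate on curves, see \cite{CGM,BW}. In each case the field has, locally, the form $\B u$ for a linear differential operator $\B$. Relaxation or homogenisation of such a model yields an abstract local and lower semi-continuous functional. One then needs to know whether this functional is again an integral, and what its densities are.

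For unconstrained measures this was settled by Bouchitt\'e and Buttazzo \cite{BB}. For gradients it was settled by the global method for relaxation of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}. There the bulk and jump densities are limits of Dirichlet problems on small cubes and, if the functional is continuous under translations, the Cantor density is the recession function of the bulk density.

For other operators the main obstacle is the Cantor part. In $BD$ the bulk and jump terms were obtained in \cite{ET}, and the full formula only much later, by Caroccia, Focardi and Van Goethem \cite{CFVG}; see also \cite{DMD}. For hessians, the abstract theorem of \cite{FHP} applies to fields without Cantor part. The same is true of the recent theorem of D'Elia and Zappale \cite{DZ}, which treats all $\mathbb C$-elliptic operators. The known route to the Cantor term goes through a classification of the blow-up limits. Caroccia and Van Goethem proposed to follow it for further operators in \cite{CVG1} and obtained the classification for the deviatoric strain in \cite{CVG2}. Arroyo-Rabasa \cite{AR} then showed that for $\mathbb C$-elliptic operators the blow-ups are finite sums of plane waves with polynomial coefficients.

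For operators such as the curl, blow-ups have no such structure, and neither traces nor the usual Poincar\'e inequality are available. The results we know of in this setting concern particular energies: integrals in which the whole singular part is charged by a recession function \cite{ADR}, or the $h$-mass of currents \cite{BW,CFM,LSW}.

Our aim is to prove a representation theorem that covers all these operators and includes the Cantor part. Let $V,W$ be finite dimensional Euclidean spaces, let $k\geq1$, and let
\[
\B=\sum_{|\gamma|=k}\B_\gamma\partial^\gamma,\qquad \B(\xi):=\sum_{|\gamma|=k}\xi^\gamma\B_\gamma,\qquad \B_\gamma\in{\rm Lin}(V;W).
\]
We assume throughout that $\B$ has \emph{constant rank}, that is, the rank of $\B(\xi)$ is the same for all $\xi\in\R^N\setminus\{0\}$. Without loss of generality, the spaces $\im\B(\xi)$ span $W$. For a bounded open set $\Omega\subset\R^N$ we put
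\[
BV^{\B}(\Omega):=\{u\in W^{k-1,1}(\Omega;V):\B u\in\M(\Omega;W)\}.
\]
Denoting by $\mathcal O(\Omega)$ the family of open subsets of $\Omega$ and by $\tau_z$ the translation by $z$, we consider functionals $\F:BV^\B(\Omega)\times\mathcal O(\Omega)\to[0,+\infty)$ with the following properties.
\begin{itemize}
\item[(H1)] $\F(u;\cdot)$ is the restriction to $\mathcal O(\Omega)$ of a Radon measure, denoted in the same way.
\item[(H2)] If $u_n\to u$ in $W^{k-1,1}(\Omega;V)$ and $\sup_n|\B u_n|(\Omega)<+\infty$, then $\F(u;A)\leq\liminf_n\F(u_n;A)$ for all $A\in\mathcal O(\Omega)$.
\item[(H3)] There are $\alpha,\beta>0$ such that $\alpha|\B u|(A)\leq\F(u;A)\leq\beta(\LN(A)+|\B u|(A))$.
\item[(H4)] There is a continuous non-decreasing function $\omega$, with $\omega(0)=0$, such that
\[
|\F(v;A+z)-\F(u;A)|\leq\omega(|z|)\big(\LN(A)+|\B u|(A)\big)
\]
whenever $A,A+z\in\mathcal O(\Omega)$ and $\B v=\tau_z\B u$ in $A+z$.
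\end{itemize}

We must first say what the Cantor part of $\B u$ is. The appropriate notion depends on the direction of the measure. Let $G(\ell)$ be the set of $\ell$-dimensional subspaces of $\R^N$. For $T\in G(\ell)$ and $P\in W$ set
\[
W_T:=\bigcap_{\xi\in T^\perp\setminus\{0\}}\im\B(\xi),\qquad d(P):=\min\{\dim T:P\in W_T\},
\]
where $W_{\R^N}:=W$. Thus $d(P)$ is the least dimension of a flat concentration with direction $P$, cf.\ Lemma \ref{flat}.

Given $u\in BV^\B(\Omega)$, let $\B^au$ be the density of the absolutely continuous part of $\B u$. The singular part is the restriction of $\B u$ to the $\LN$-null Borel set $\Sigma_u$ of points $x$ such that
\begin{equation}\label{Sigma}
\lim_{r\to0^+}\frac{|\B u|(B(x,r))}{r^N}=+\infty
\quad\text{and}\quad
P_u(x):=\lim_{r\to0^+}\frac{\B u(B(x,r))}{|\B u|(B(x,r))}
\end{equation}
exists and is a unit vector. We define
\begin{align*}
C_u&:=\Big\{x\in\Sigma_u:\liminf_{r\to0^+}\frac{|\B u|(B(x,r))}{r^{d(P_u(x))}}=0\Big\},\qquad \B^cu:=\B u\res C_u,\\
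S_u^\ell&:=\{x\in\Sigma_u\setminus C_u:d(P_u(x))=\ell\},\qquad \ell=0,\dots,N-1.
\end{align*}
By \cite{DPR}, these sets cover $|\B u|$-almost all of $\Sigma_u$. The sets $S_u^\ell$ are rectifiable, by \cite{ADHR}, under the following algebraic condition.
\begin{itemize}
\item[(D)] For every $P\in W$ there is $\pi\in G(d(P))$ such that $P\notin\im\B(\xi)$ for all $\xi\in\pi\setminus\{0\}$.
\end{itemize}

The densities are defined through the Dirichlet functional
\[
m(\B u;A):=\inf\{\F(v;A):v\in BV^\B(\Omega),\ {\rm supp}(v-u)\Subset A\},
\]
which by (H4) depends only on $\B u$. Let $\kappa_\ell$ be the volume of the unit ball of $\R^\ell$, with $\kappa_0=1$. For $x\in\Omega$, $\Xi\in W$, $0\leq\ell\leq N-1$, $T\in G(\ell)$ and $\theta\in W_T$ we set
\begin{align*}
f(x,\Xi)&:=\limsup_{r\to0^+}\frac{m(\Xi\LN;B(x,r))}{\kappa_Nr^N},\qquad
f^\infty(x,\Xi):=\limsup_{t\to+\infty}\frac{f(x,t\Xi)}t,\\
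g_\ell(x,\theta,T)&:=\limsup_{r\to0^+}\frac{m(\theta\Hl\res(x+T);B(x,r))}{\kappa_\ell r^\ell}.
\end{align*}

\begin{Theorem}\label{main}
Let $\B$ have constant rank, let $\F$ satisfy {\rm(H1)--(H4)} and let $u\in BV^\B(\Omega)$.
\begin{itemize}
\item[i)] For every Borel set $E\subset\Omega\setminus\bigcup_\ell S_u^\ell$,
\[
\F(u;E)=\int_Ef(x,\B^au(x))\,dx+\int_Ef^\infty(x,P_u(x))\,d|\B^cu|(x).
\]
\item[ii)] Let $0\leq\ell\leq N-1$ and let $R\subset\Omega$ be a countably $\Hl$-rectifiable Borel set, with approximate tangent spaces $T_xR$. Assume that $\B u\res R=\theta\Hl\res R$, with $\theta\neq0$ $\Hl$-a.e. Then $\theta(x)\in W_{T_xR}$ for $\Hl$-a.e.\ $x\in R$, and
\[
\F(u;R)=\int_Rg_\ell(x,\theta(x),T_xR)\,d\Hl(x).
\]
\item[iii)] If {\rm(D)} holds, then each $S_u^\ell$ is as in {\rm ii)}, with a density $\theta_u^\ell$, and for all $A\in\mathcal O(\Omega)$
\begin{equation}\label{rep}
\begin{split}
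\F(u;A)={}&\int_Af(x,\B^au)\,dx+\sum_{\ell=0}^{N-1}\int_{A\cap S_u^\ell}g_\ell(x,\theta_u^\ell,T_xS_u^\ell)\,d\Hl\\
&+\int_Af^\infty\Big(x,\frac{d\B^cu}{d|\B^cu|}\Big)\,d|\B^cu|.
\end{split}
\end{equation}
\end{itemize}
Condition {\rm(D)} holds if $\B$ is $\mathbb C$-elliptic, if $\B$ has an annihilator which is a first order system or a single second order equation, or if $N\leq2$.
\end{Theorem}

When $\B$ is $\mathbb C$-elliptic only the term $\ell=N-1$ occurs and, by \cite{ARS}, $S_u^{N-1}$ is the jump set of $\nabla^{k-1}u$ up to a $|\B u|$-null set. So, for functionals satisfying (H4), formula \eqref{rep} supplies the Cantor term that is absent from \cite{FHP,DZ}. This includes $BH$ and the space of bounded deviatoric deformation for $N\geq3$.

When $\B$ is the row-wise curl in $\R^3$, one has $d(P)={\rm rank}\,P$. An energy on divergence-free matrix-valued measures thus consists of a bulk term, a line term with rank-one densities, a surface term with rank-two densities and a Cantor term. A surface carrying a rank-one density belongs to the Cantor part, so its energy is dictated by $f$. Closed currents of any dimension with coefficients in a Euclidean space are covered as well, see Remark \ref{rem}.

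Two consequences are given in Subsection \ref{cons}. Under (D), the form \eqref{rep} is preserved by relaxation and arises from periodic homogenisation. Moreover, a translation invariant functional of this form is lower semi-continuous as soon as it is so at constant fields and at flat concentrations.

Our use of the global method follows the work of Barroso and Zappale \cite{BZ} on optimal design in $BH$. They find the bulk and Cantor densities by comparison with a frozen functional, controlling the error through a Lipschitz-type inequality. They find the jump density by the global method, comparing two Dirichlet problems by means of a cut-off. In \cite{BZ} the Lipschitz inequality is a property of the given integrand, and the Cantor density of the frozen functional is already known. Here both have to be proved. Proposition \ref{Lip} shows that $\F$ is automatically Lipschitz with respect to the total variation of $\B u$, on every Borel set. Consequently, mutually singular concentrations do not interact.

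This allows us to dispense with any classification of blow-ups. At a Cantor point we cut out a small piece of $\B u$ and superpose many generic translates of it. Their singular parts are mutually singular, so their energies add up, while the errors made in cutting average to a constant. The result is a competitor for a Dirichlet problem with a large constant datum. Placing copies of it along thin tubes of dimension $d(P)$, we bound $f^\infty$ from above.

Theorem \ref{main} has two limitations. First, (H4) excludes a dependence on $u$ other than through $\B u$, which is allowed in \cite{BFM,CFVG,DZ}. Second, there are constant rank operators that violate (D), see \cite[Section 1]{ADHR}. For these we prove i) and ii), but we do not address the rectifiability of $S_u^\ell$. That is a question about the measure $\B u$ alone, related to \cite[Conjecture 1.6]{ADHR}.

Section \ref{prelim} fixes the notation and collects facts about constant rank operators. Section \ref{aux} establishes general properties of $\F$, and Theorem \ref{main} is proved in Section \ref{proof}. Condition (D) is verified in the Appendix.

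\section{Preliminaries}\label{prelim}

\subsection{Notation}

We adopt the following conventions.
\begin{itemize}
\item $\M(U;W)$ is the space of finite $W$-valued Radon measures on $U$. Weak* convergence refers to the duality with $C_0(U;W)$, so it implies a uniform bound on the masses.
\item A locally integrable function $h$ is identified with $h\LN$. Measures on $\R^N$ are restricted to $\Omega$ when they appear as arguments of $\F$ or $m$.
\item $\tau_z\mu(E):=\mu(E-z)$ for measures and $\tau_zu:=u(\cdot-z)$ for functions.
\item $B(x,r)$ is an open ball. For each subspace $T$ we fix orthonormal bases of $T$ and $T^\perp$, and $Q_T(x,r)$ is the open cube with centre $x$, side $r$ and edges parallel to these vectors.
\item $\mathcal I^\ell$ is the $\ell$-dimensional integral-geometric measure.
\item $b^\vee$ is the inverse Fourier transform of $b$, and $\dagger$ denotes the Moore--Penrose inverse.
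\end{itemize}
For differentiation of measures and rectifiability we refer to \cite{AFP,Ma}. If the measures $\nu_n$ are supported in a fixed compact set, then
\begin{equation}\label{conv}
h\in L^1(\R^N),\ \nu_n\ws\nu\quad\Longrightarrow\quad h*\nu_n\to h*\nu\ \text{ in }L^1(\R^N).
\end{equation}
This follows from dominated convergence if $h\in C_c(\R^N)$, and by density in general.

\subsection{Constant rank operators}

By \cite[Theorem 1]{Ra}, applied to the adjoint of $\B$, there is a homogeneous operator $\A$ with constant coefficients, of some order $k'\geq1$, such that
\begin{equation}\label{exact}
\ker\A(\xi)=\im\B(\xi)\qquad\text{for all }\xi\in\R^N\setminus\{0\}.
\end{equation}
Any such operator is called an \emph{annihilator} of $\B$, and we fix one. A measure $\mu$ is \emph{$\A$-free} if $\A\mu=0$ in the sense of distributions; this is the case for $\mu=\B u$. By \eqref{exact}, $P\in W_T$ if and only if $\A(\xi)P=0$ for all $\xi\in T^\perp$. In particular the sets $\{d\leq\ell\}$ are closed, so $C_u$ and $S_u^\ell$ are Borel sets. Since the ranks are constant, $\B(\xi)^\dagger$ and $\A(\xi)^\dagger$ are smooth on $\R^N\setminus\{0\}$ and homogeneous of degrees $-k$ and $-k'$.

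Fix a radial function $\eta\in C_c^\infty(\R^N)$ which equals $1$ near the origin. If $b$ is smooth on $\R^N\setminus\{0\}$ and homogeneous of degree $-j$, for an integer $j\geq1$, then
\begin{equation}\label{kernel}
((1-\eta)b)^\vee\in W^{j-1,1}(\R^N).
\end{equation}
Indeed, $1-\eta=\sum_{p\geq0}\chi(2^{-p}\cdot)$ with $\chi:=\eta(\cdot/2)-\eta$. By scaling, the $L^1$ norm of $(\chi(2^{-p}\cdot)\xi^\gamma b)^\vee$ equals $C_\gamma2^{p(|\gamma|-j)}$, which is summable in $p$ for $|\gamma|<j$.

The next lemma replaces the Poincar\'e inequality in cut-off arguments. It is a variant of the projection technique of \cite{FM}.

\begin{Lemma}\label{loc}
Let $U\subset\R^N$ be open and $\varphi\in C_c^\infty(U)$. There are linear maps $\Phi$ and $\Psi$, from the space of $\A$-free measures in $\M(U;W)$ into $W^{k-1,1}(\R^N;V)$ and $L^1(\R^N;W)$ respectively, such that $\Phi\mu$ and $\Psi\mu$ are supported in a fixed compact subset of $U$ and
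\[
\B(\Phi\mu)=\varphi\mu+\Psi\mu.
\]
If $\mu_n\ws\mu$ in $\M(U;W)$, then $\Phi\mu_n\to\Phi\mu$ in $W^{k-1,1}$ and $\Psi\mu_n\to\Psi\mu$ in $L^1$.
\end{Lemma}

\begin{proof}
Let $G:=((1-\eta)i^{-k}\B(\cdot)^\dagger)^\vee$ and $H:=((1-\eta)i^{-k'}\A(\cdot)^\dagger)^\vee$. These kernels are real, and $G\in W^{k-1,1}$, $H\in W^{k'-1,1}$ by \eqref{kernel}. By \eqref{exact}, $\B(\xi)\B(\xi)^\dagger$ and $\A(\xi)^\dagger\A(\xi)$ are complementary orthogonal projections. Taking Fourier transforms, we obtain
\begin{equation}\label{split}
\varphi\mu=\B w+e,\qquad w:=G*(\varphi\mu),\qquad e:=H*\A(\varphi\mu)+\eta^\vee*(\varphi\mu).
\end{equation}
As $\A\mu=0$, the Leibniz rule gives $\A(\varphi\mu)=\sum_{|\gamma|<k'}\partial^\gamma(c_\gamma\mu)$. Here the entries of the matrices $c_\gamma$ are linear combinations of derivatives of $\varphi$ of positive order. Hence $H*\A(\varphi\mu)=\sum_{|\gamma|<k'}\partial^\gamma H*(c_\gamma\mu)$. By \eqref{conv}, the maps $\mu\mapsto w\in W^{k-1,1}$ and $\mu\mapsto e\in L^1$ take weakly* convergent sequences to norm convergent ones.

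Choose $\psi\in C_c^\infty(U)$ with $\psi=1$ on ${\rm supp}\,\varphi$, and set
\[
\Phi\mu:=\psi w,\qquad \Psi\mu:=\big(\B(\psi w)-\psi\B w\big)-\psi e.
\]
The term in brackets involves only derivatives of $w$ of order at most $k-1$, so all the assertions follow.
\end{proof}

\begin{Lemma}\label{flat}
Let $0\leq\ell\leq N-1$, $T\in G(\ell)$, $P\in W_T$, and let $\zeta$ be a finite measure on $T^\perp$ with compact support. Then there is $u\in BV^\B(\Omega)$ such that $\B u=P\,(\Hl\res T)\otimes\zeta$ in $\Omega$.
\end{Lemma}

\begin{proof}
We look for a function of the variable in $T^\perp$ only, so we may work in that space. There $b(\xi):=i^{-k}\B(\xi)^\dagger P$ satisfies $i^k\B(\xi)b(\xi)=P$ for $\xi\neq0$. Define a tempered distribution $E$ by
\[
\langle\widehat E,\psi\rangle:=\int_{T^\perp}b\,(\psi-\eta\,J\psi)\,d\xi,
\]
where $J\psi$ is the Taylor polynomial of $\psi$ of order $k-1$ at the origin. Since $J(\xi^\gamma\psi)=0$ for $|\gamma|=k$, we have $\B E=P\delta_0$. The distribution $\widehat E-(1-\eta)b$ has compact support, so $E\in W^{k-1,1}_{\rm loc}$ by \eqref{kernel}. We take $u:=({\rm Re}\,E)*\zeta$.
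\end{proof}

Fix a basis of $W$ of the form $\{\B(\xi_j)v_j\}_j$, with $|\xi_j|=1$ and $v_j\in V$. For $\Xi=\sum_jc_j\B(\xi_j)v_j$ we put
\begin{equation}\label{uXi}
u_\Xi(x):=\sum_jc_jv_j\frac{(x\cdot\xi_j)^k}{k!}.
\end{equation}
Then $\B u_\Xi=\Xi$ and $\sum_j|c_j\B(\xi_j)v_j|\leq C_0|\Xi|$, with $C_0$ depending only on the basis. Together with Lemma \ref{flat}, this shows that $f$ and $g_\ell$ are well defined.

\subsection{$BV^\B$ fields}

For an open set $U\subset\R^N$ we write
\begin{align*}
\X&:=\{\B u:u\in BV^\B(\Omega)\},\\
\X_c(U)&:=\{\B w:w\in BV^\B(\R^N),\ {\rm supp}\,w\Subset U\}.
\end{align*}
The push-forward under $y\mapsto x_0+ry$ maps $\X_c(U)$ onto $\X_c(x_0+rU)$. Every $\nu\in\X_c(U)$ satisfies $\nu(U)=0$. Since functions in $C_0$ are uniformly continuous, this yields the following fact.

\begin{Lemma}\label{small}
For each $n$, let $\nu_n$ be a finite sum of measures $\nu_{n,i}\in\X_c(U_{n,i})$, where the sets $U_{n,i}$ are pairwise disjoint. If $\max_i{\rm diam}\,U_{n,i}\to0$ and $\sup_n|\nu_n|(\R^N)<+\infty$, then $\nu_n\ws0$.
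\end{Lemma}

The next result is \cite[Theorem 1.3]{ADHR}. The case $\ell=N$, in which $E$ is any $\LN$-null Borel set, is \cite[Theorem 1.1]{DPR}.

\begin{Theorem}\label{thADHR}
Let $\mu\in\M(\Omega;W)$ be $\A$-free, let $1\leq\ell\leq N$ and let $E\subset\Omega$ be a Borel set with $\mathcal I^\ell(E)=0$. Then, for $|\mu|$-a.e.\ $x\in E$, every $\pi\in G(\ell)$ contains some $\xi\neq0$ such that $\A(\xi)\frac{d\mu}{d|\mu|}(x)=0$.
\end{Theorem}

Applying the argument of \cite[Theorem 1.5]{ADHR} to each set $S_u^\ell$ separately, we obtain the structure of $\B u$.

\begin{Proposition}\label{struct}
Let $u\in BV^\B(\Omega)$. The sets $C_u,S_u^0,\dots,S_u^{N-1}$ cover $|\B u|$-almost all of $\Sigma_u$. If {\rm(D)} holds, then $S_u^\ell$ is countably $\Hl$-rectifiable and $\B u\res S_u^\ell=\theta_u^\ell\Hl\res S_u^\ell$, with $\theta_u^\ell\neq0$ $\Hl$-a.e.
\end{Proposition}

\begin{proof}
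Let $\mu:=\B u$. Theorem \ref{thADHR} with $\ell=N$ gives $d(P_u)\leq N-1$ $|\mu|$-a.e.\ in $\Sigma_u$, which is the first assertion. The set $S_u^0$ consists of atoms of $\mu$, so let $\ell\geq1$.

The upper $\ell$-density of $|\mu|$ is positive on $S_u^\ell$. By \cite[Theorem 2.56]{AFP}, $\Hl\res S_u^\ell$ is therefore $\sigma$-finite and absolutely continuous with respect to $|\mu|$. By (D), the conclusion of Theorem \ref{thADHR} fails at every point of $S_u^\ell$, whence $|\mu|\res S_u^\ell\ll\mathcal I^\ell\ll\Hl$. By the Besicovitch--Federer projection theorem \cite[Theorem 18.1]{Ma}, the purely unrectifiable part of $S_u^\ell$ is $\mathcal I^\ell$-null. It is thus $|\mu|$-null, and so $\Hl$-null. The Radon--Nikod\'ym theorem completes the proof.
\end{proof}

\section{Auxiliary results}\label{aux}

From now on $\F$ satisfies (H1)--(H4). By outer regularity, (H3) extends to Borel sets. By (H4) with $z=0$, the functional is local: if $\B u=\B v$ in an open set $A$, then $\F(u;\cdot)=\F(v;\cdot)$ on the Borel subsets of $A$. We may therefore write $\F(\mu;\cdot)$ for $\mu=\B u\in\X$.

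We begin with the Lipschitz estimate. Its first step replaces a smooth field by jumps on hyperplanes, a device familiar from structured deformations \cite{CF}.

\begin{Proposition}\label{Lip}
With $L:=\beta C_0$, we have
\[
|\F(\mu;E)-\F(\mu';E)|\leq L\,|\mu-\mu'|(E)
\]
for all $\mu,\mu'\in\X$ and all Borel sets $E\subset\Omega$. In particular, $\F(\mu;E)$ depends only on $\mu\res E$.
\end{Proposition}

\begin{proof}
Let $w\in BV^\B(\Omega)$ and $c>0$. Suppose that
\begin{equation}\label{one}
\F(u\pm w;A)\leq\F(u;A)+c|\B w|(\overline A)
\end{equation}
for all $u\in BV^\B(\Omega)$ and all open $A\Subset\Omega$. By inner regularity the same holds for every open set, with $A$ in place of $\overline A$, and then for Borel sets by outer regularity. Applying the inequality with the minus sign to $u+w$, we obtain
\begin{equation}\label{two}
|\F(u+w;E)-\F(u;E)|\leq c|\B w|(E)
\end{equation}
for all $u$ and all Borel sets $E$.

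\emph{Step 1: \eqref{two} holds with $c=\beta$ if $w(x)=v\,p(x\cdot\xi)$, where $v\in V$, $|\xi|=1$ and $p$ is a polynomial.} Fix $u$ and a bounded open interval $I\supset\{x\cdot\xi:x\in\overline\Omega\}$. Take partitions of $I$, with mesh tending to zero, whose nodes $t$ satisfy $|\B u|(\{x\cdot\xi=t\})=0$. Let $s_n$ be the step function which, on each interval of the $n$th partition, equals the value of $p^{(k-1)}$ at the left endpoint. Then $s_n\to p^{(k-1)}$ uniformly and $|Ds_n|\ws|p^{(k)}|$ in $I$. Integrating, we find $p_n$ with $p_n^{(k-1)}=s_n$ and $p_n\to p$ in $W^{k-1,\infty}(I)$.

Put $w_n(x):=v\,p_n(x\cdot\xi)$. Then $w_n\to w$ in $W^{k-1,1}(\Omega;V)$ and $|\B w_n|\ws|\B w|$ in $\Omega$. Moreover, $\B w_n$ is supported in a finite union $H_n$ of hyperplanes with $|\B u|(H_n)=0$. Using locality in the open set $A\setminus H_n$ and (H3) on $A\cap H_n$, we get
\[
\F(u\pm w_n;A)\leq\F(u;A)+\beta|\B w_n|(A).
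\]
Now \eqref{one} follows from (H2).

\emph{Step 2: \eqref{two} holds with $c=L$ if $w$ is a polynomial.} Fix $x_0\in\Omega$ and let $\Xi:=\B w(x_0)$. Let $q$ be the sum of the terms of degree greater than $k$ in the Taylor expansion of $w$ at $x_0$. Then $\B w=\B(u_\Xi+q)$. The $j$th powers of linear forms span the homogeneous polynomials of degree $j$, so $q$ is a finite sum of functions $v\,((x-x_0)\cdot\xi)^j$ with $j>k$. We add these functions and the terms of \eqref{uXi} to $u$, one at a time. By Step 1,
\[
|\F(u+w;E)-\F(u;E)|\leq\big(L|\B w(x_0)|+Cr\big)\LN(E)
\]
for $r\leq1$ and Borel sets $E\subset\Omega\cap B(x_0,r)$, with $C$ independent of $r$ and $E$. Hence the measure $\F(u+w;\cdot)-\F(u;\cdot)$ is absolutely continuous, and its density is bounded in modulus by $L|\B w|$ at each of its Lebesgue points.

\emph{Step 3: the general case.} Fix $w\in BV^\B(\Omega)$ and an open set $A\Subset\Omega$. By locality, in proving \eqref{one} we may multiply $w$ by a cut-off function equal to $1$ near $\overline A$, and so assume that $w$ has compact support. Mollify $w$, and approximate the mollifications by polynomials in $C^k$ of a closed ball containing $\Omega$. This gives polynomials $w_n\to w$ in $W^{k-1,1}(\Omega;V)$ such that $|\B w_n|(\Omega)$ is bounded and $\limsup_n|\B w_n|(A)\leq|\B w|(\overline A)$. Step 2 and (H2) yield \eqref{one} with $c=L$.
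\end{proof}

\begin{Proposition}\label{wlsc}
Let $A\in\mathcal O(\Omega)$ and $\mu_n,\mu\in\X$. If $\mu_n\ws\mu$ in $\M(A;W)$, then $\F(\mu;A)\leq\liminf_n\F(\mu_n;A)$.
\end{Proposition}

\begin{proof}
Let $\mu=\B u$ and let $A'\Subset A$ be open. Apply Lemma \ref{loc} with $U=A$ and $\varphi=1$ on $A'$. The functions $v_n:=u+\Phi(\mu_n-\mu)$ converge to $u$ as required in (H2), and $\B v_n=\mu_n+\Psi(\mu_n-\mu)$ in $A'$. By Proposition \ref{Lip},
\[
\F(\mu;A')\leq\liminf_n\big(\F(\mu_n;A')+L\|\Psi(\mu_n-\mu)\|_{L^1}\big)\leq\liminf_n\F(\mu_n;A).
\]
We conclude by letting $A'$ increase to $A$.
\end{proof}

We can now extend the basic lemma of the global method, \cite[Lemma 3.5]{BFM}, to our setting.

\begin{Lemma}\label{global}
Let $\mu\in\X$ and $\lambda:=\LN+|\mu|$. For $\lambda$-a.e.\ $x\in\Omega$,
\[
\lim_{r\to0^+}\frac{\F(\mu;B(x,r))-m(\mu;B(x,r))}{\lambda(B(x,r))}=0.
\]
\end{Lemma}

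\begin{proof}
The quotient is non-negative. Given $\e>0$, let $E$ be the set where its upper limit exceeds $\e$, and let $a$ be the outer $\lambda$-measure of $E$. Each $x\in E$ is the centre of arbitrarily small balls $B\Subset\Omega$ for which there is $\nu\in\X_c(B)$ with
\[
\F(\mu+\nu;B)<\F(\mu;B)-\e\lambda(B).
\]
This persists if the radius is slightly decreased, so we may also require $\lambda(\partial B)=0$. By the Vitali covering theorem \cite[Theorem 2.8]{Ma}, for every $n$ there are finitely many disjoint balls of this kind, with radii less than $1/n$ and total $\lambda$-measure at least $a/2$. Let $\nu_n$ be the sum of the corresponding measures $\nu$. Then
\[
\F(\mu+\nu_n;\Omega)\leq\F(\mu;\Omega)-\e a/2.
\]
By (H3) the masses of $\nu_n$ are bounded, so $\nu_n\ws0$ by Lemma \ref{small}. Proposition \ref{wlsc} now forces $a=0$.
\end{proof}

Finally, we record the continuity properties of $f$. If $\mu,\mu'\in\X$ and $\mu'=\tau_z\mu$ in $A+z$, then (H3) and (H4) give
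\begin{equation}\label{transl}
\F(\mu';A+z)\leq\Big(1+\frac{\omega(|z|)}\alpha\Big)\F(\mu;A)+\omega(|z|)\LN(A).
\end{equation}
Clearly $0\leq f(x,\Xi)\leq\beta(1+|\Xi|)$. Applying \eqref{transl} and Proposition \ref{Lip} to the competitors in the definition of $m$, we obtain
\begin{equation}\label{fcont}
|f(x,\Xi)-f(y,\Xi')|\leq C\omega(|x-y|)(1+|\Xi|)+L|\Xi-\Xi'|.
\end{equation}

\section{Proof of the main result}\label{proof}

Fix $u\in BV^\B(\Omega)$ and let $\mu:=\B u$. The assertions to be proved are local. After multiplying $u$ by a cut-off function, we may thus assume that it has compact support in $\Omega$ and extend it by zero. All translates and mollifications of $\mu$ then belong to $\X$. Once a point $x_0$ is fixed, we write $B_r:=B(x_0,r)$.

\subsection{The bulk and Cantor terms}

\begin{Proposition}\label{bulk}
For $\LN$-a.e.\ $x\in\Omega$ we have $\dfrac{d\F(\mu;\cdot)}{d\LN}(x)=f(x,\B^au(x))$.
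\end{Proposition}

\begin{proof}
For $\Xi\in W$, Lemma \ref{global} shows that $\F(\Xi\LN;\cdot)$ has density $f(\cdot,\Xi)$. Hence, by Proposition \ref{Lip},
\[
\Big|\frac{d\F(\mu;\cdot)}{d\LN}(x)-f(x,\Xi)\Big|\leq L|\B^au(x)-\Xi|
\]
for a.e.\ $x$ and all $\Xi$ in a countable dense subset of $W$. Let $\Xi\to\B^au(x)$ and use \eqref{fcont}.
\end{proof}

We turn to the singular part. By the Besicovitch differentiation theorem, $|\mu|$-a.e.\ $x_0\in\Sigma_u$ has the following properties, where $P:=P_u(x_0)$ and $r\to0^+$:
\begin{equation}\label{good}
\frac{|\mu|(B_r\setminus\Sigma_u)}{|\mu|(B_r)}\to0,\qquad
\frac{\big|\mu-P|\mu|\big|(B_r)}{|\mu|(B_r)}\to0,\qquad
\frac{\F(\mu;B_r)}{|\mu|(B_r)}\to D(x_0)<+\infty.
\end{equation}
By (H3), $\F(\mu;\cdot)\res\Sigma_u=D\,|\mu|\res\Sigma_u$.

\begin{Proposition}\label{ub}
If $x_0\in\Sigma_u$ satisfies \eqref{good}, then $D(x_0)\leq f^\infty(x_0,P)$.
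\end{Proposition}

\begin{proof}
Given $\e>0$, there is $C_\e$ such that $f(x_0,sP)\leq(f^\infty(x_0,P)+\e)s+C_\e$ for all $s\geq0$. By \eqref{fcont}, for $x\in B_r$ and $|\Xi|\leq s$,
\[
f(x,\Xi)\leq(f^\infty(x_0,P)+\e)s+C_\e+L|\Xi-sP|+C\omega(r)(1+s).
\]
Let $\varrho_j$ be standard mollifiers. We use this inequality with $\Xi=\mu*\varrho_j(x)$ and $s=|\mu|*\varrho_j(x)$. If $|\mu|(\partial B_r)=0$, then (H2) and Proposition \ref{bulk} give
\begin{align*}
\F(\mu;B_r)&\leq\liminf_j\int_{B_r}f(x,\mu*\varrho_j(x))\,dx\\
&\leq\big(f^\infty(x_0,P)+\e+C\omega(r)\big)|\mu|(B_r)+L\big|\mu-P|\mu|\big|(B_r)\\
&\quad+(C_\e+C\omega(r))\kappa_Nr^N.
\end{align*}
Divide by $|\mu|(B_r)$, let $r\to0^+$ using \eqref{Sigma} and \eqref{good}, and then let $\e\to0^+$.
\end{proof}

The lower bound rests on the following lemma. For gradients and $\ell=N-1$ it is the lamination argument of \cite[Section 3]{BFM}.

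\begin{Lemma}\label{tubes}
Let $x_0\in\Omega$, $0\leq\ell\leq N-1$, $T\in G(\ell)$ and $P\in W_T$. Let $t_n,\rho_n>0$ satisfy $t_n\to+\infty$ and $t_n\rho_n^{N-\ell}\to0$. Then
\[
f^\infty(x_0,P)\leq\liminf_n\frac{m(t_nP\LN;Q_T(x_0,\rho_n))}{t_n\rho_n^N}.
\]
\end{Lemma}

\begin{proof}
Choose coordinates along the edges of the cubes, so that $x_0=0$ and $T=\R^\ell\times\{0\}$. Set $Q_n:=Q_T(0,\rho_n)$ and denote the lower limit by $\Lambda$; it is finite by (H3). Along a subsequence there are $\nu_n\in\X_c(Q_n)$ such that
\[
\F(t_nP+\nu_n;Q_n)=(\Lambda+o(1))\,t_n\rho_n^N.
\]
By (H3), $|\nu_n|(Q_n)\leq Ct_n\rho_n^N$.

Fix $s>0$ and define $h_n$ by $sh_n^{N-\ell}=t_n\rho_n^{N-\ell}$. By assumption, $h_n\to0$ and $\rho_n/h_n\to0$. Let
\[
Z_n:=\rho_n\mathbb Z^\ell\times h_n\mathbb Z^{N-\ell},\qquad
\sigma_n:=t_nP\,\LN\res\bigcup_{z\in Z_n}(z+Q_n).
\]
For large $n$ the cubes $z+Q_n$ are pairwise disjoint. Up to a null set, their union is invariant under translations along $T$. Hence $\sigma_n\in\X$ by Lemma \ref{flat}. The density of $\sigma_n$ is $Z_n$-periodic with mean $sP$, so $\sigma_n\ws sP\LN$ in $\Omega$.

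Let $A:=Q_T(0,r)$, with $r$ so small that $B_{Nr}\Subset\Omega$. Let $Z_n'$ be the set of those $z\in Z_n$ for which $z+Q_n$ meets $A$. For large $n$ these cubes lie in $B_{Nr}$, and
\[
\#Z_n'=(1+o(1))\frac{r^N}{\rho_n^\ell h_n^{N-\ell}}=(1+o(1))\frac{sr^N}{t_n\rho_n^N}.
\]
By Lemma \ref{small}, the measures $\widetilde\sigma_n:=\sigma_n+\sum_{z\in Z_n'}\tau_z\nu_n$ also converge weakly* to $sP\LN$. They vanish on the part of $A$ outside the cubes, and they equal $\tau_z(t_nP+\nu_n)$ in $z+Q_n$ for $z\in Z_n'$. We use (H3) outside the cubes and \eqref{transl} in each cube. By Propositions \ref{bulk} and \ref{wlsc},
\[
\int_Af(x,sP)\,dx\leq\liminf_n\F(\widetilde\sigma_n;A)\leq\beta r^N+\Big(1+\frac{\omega(Nr)}\alpha\Big)\Lambda sr^N.
\]
Dividing by $r^N$ and letting $r\to0^+$, we get $f(x_0,sP)\leq\beta+\Lambda s$ for every $s>0$. The conclusion follows.
\end{proof}

The next proposition is the core of the paper.

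\begin{Proposition}\label{lb}
If $x_0\in C_u$ satisfies \eqref{good}, then $D(x_0)\geq f^\infty(x_0,P)$.
\end{Proposition}

\begin{proof}
Assume that $x_0=0$ and let $\ell:=d(P)$. By \eqref{Sigma} and the definition of $C_u$, we have $\ell\leq N-1$. Choose $T\in G(\ell)$ with $P\in W_T$, and fix $\delta,\e\in(0,1)$.

\emph{Step 1: choice of the radii.} We claim that there are $r_n\to0^+$ such that, with $a_n:=|\mu|(B_{r_n})$,
\begin{equation}\label{radii}
\frac{a_n}{r_n^\ell}\to0,\qquad\frac{a_n}{r_n^N}\to+\infty,\qquad|\mu|(B_{\delta r_n})\geq\delta^Na_n.
\end{equation}
Given $n$, pick $r<1/n$ with $|\mu|(B_r)\leq r^\ell/n$. Let $j\geq0$ be the least integer such that $|\mu|(B_{\delta^{j+1}r})\geq\delta^N|\mu|(B_{\delta^jr})$. It exists, since otherwise $|\mu|(B_{\delta^jr})\leq\delta^{Nj}|\mu|(B_r)$ for all $j$, contrary to \eqref{Sigma}. Put $r_n:=\delta^jr$. By the minimality of $j$, we have $a_n\leq\delta^{Nj}r^\ell/n\leq r_n^\ell/n$. The second condition in \eqref{radii} follows from \eqref{Sigma}.

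\emph{Step 2: cutting out a piece of $\mu$.} The measures $\mu_n(E):=\mu(r_nE)/a_n$ are $\A$-free in $B_1$, and $|\mu_n|(B_1)=1$. Take $\varphi\in C_c^\infty(B_1;[0,1])$ with $\varphi=1$ on $B_\delta$. Passing to a subsequence, we may assume that $\mu_n$ converges weakly* in $\M(B_1;W)$ and that
\[
\int\varphi\,d|\mu_n|\to c\in[\delta^N,1].
\]
By Lemma \ref{loc}, the functions $e_n:=\Psi\mu_n$ converge in $L^1$ to some $e$ supported in $B_1$, and $\varphi\mu_n+e_n\in\X_c(B_1)$. These measures have integral zero, so \eqref{good} gives
\begin{equation}\label{mean}
\int e\,dy=-\lim_n\int\varphi\,d\mu_n=-cP.
\end{equation}

\emph{Step 3: choice of the translations.} Write $Q^K:=Q_T(0,K)$. We claim that there are $K>4$, $M\in\mathbb N$ and $z_1,\dots,z_M\in Q^{K-2}$, all independent of $n$, such that
\begin{gather}
\int_{Q^K}\Big|\frac{cP}{K^N}+\frac1M\sum_{i=1}^M\tau_{z_i}e\Big|\,dy<\e,\label{equi}\\
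|\mu|\big(\Sigma_u+r_n(z_i-z_j)\big)=0\qquad\text{for all $n$ and all }i\neq j.\label{generic}
\end{gather}
Let $p_K$ be the uniform probability measure on $Q^{K-2}$. By \eqref{mean}, $e*p_K=-cP(K-2)^{-N}$ in $Q^{K-4}$, while $|e*p_K|\leq\|e\|_{L^1}(K-2)^{-N}$ everywhere. Therefore
\[
\int_{Q^K}|cK^{-N}P+e*p_K|\,dy=O(1/K),
\]
and we fix $K$ so that this integral is less than $\e$. The measure $p_K$ is a weak* limit of measures $\frac1M\sum_{i=1}^M\delta_{z_i}$ with $z_i\in Q^{K-2}$. By \eqref{conv}, one of them satisfies \eqref{equi}.

Translations are continuous in $L^1$, so for this $M$ condition \eqref{equi} defines a non-empty open subset of $(Q^{K-2})^M$. On the other hand, by Fubini's theorem,
\[
\int_{\R^N}|\mu|(\Sigma_u+y)\,dy=\int\LN(x-\Sigma_u)\,d|\mu|(x)=0.
\]
Hence the countably many conditions \eqref{generic} hold for almost every $(z_1,\dots,z_M)$. This proves the claim.

\emph{Step 4: superposition.} Set
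\[
\rho_n:=Kr_n,\qquad Q_n:=Q_T(0,\rho_n),\qquad t_n:=\frac{cMa_n}{\rho_n^N}.
\]
By \eqref{radii}, $t_n\to+\infty$ and $t_n\rho_n^{N-\ell}\to0$. Let $\Theta_n$ be $Ma_n$ times the push-forward, under $y\mapsto r_ny$, of the measure
\[
\frac{cP}{K^N}\LN+\frac1M\sum_{i=1}^M\tau_{z_i}(\varphi\mu_n+e_n).
\]
Since $B(z_i,1)\subset Q^K$, we have $\Theta_n-t_nP\LN\in\X_c(Q_n)$. Thus $\Theta_n$ is a competitor for $m(t_nP\LN;Q_n)$. Moreover, by \eqref{equi} and the convergence $e_n\to e$, for large $n$ we can write
\begin{equation}\label{Theta}
\Theta_n=\sum_{i=1}^M\tau_{r_nz_i}\big(\varphi(\cdot/r_n)\mu\big)+b_n\LN,\qquad\int_{Q_n}|b_n|\,dx\leq\e Ma_n.
\end{equation}

Let $E_n:=\Sigma_u\cap B_{\delta r_n}$ and $E_{n,i}:=E_n+r_nz_i$. The set $E_{n,i}$ is $\LN$-null and, by \eqref{generic}, it is null for $|\tau_{r_nz_j}\mu|$ whenever $j\neq i$. Since $\varphi=1$ on $B_\delta$, it follows that
\[
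\Theta_n\res E_{n,i}=(\tau_{r_nz_i}\mu)\res E_{n,i}.
\]
By Proposition \ref{Lip}, and then by (H4), \eqref{good} and \eqref{radii},
\begin{equation}\label{on}
\begin{split}
\F(\Theta_n;E_{n,i})=\F(\tau_{r_nz_i}\mu;E_{n,i})&\leq\F(\tau_{r_nz_i}\mu;B_{r_n}+r_nz_i)\\
&=(D(x_0)+o(1))\,a_n.
\end{split}
\end{equation}
Next, $|\mu|(B_{r_n}\setminus E_n)\leq(1-\delta^N+o(1))a_n$ by \eqref{good} and \eqref{radii}, and $\rho_n^N=o(a_n)$. Hence (H3) and \eqref{Theta} give
\begin{equation}\label{off}
\begin{split}
\F\Big(\Theta_n;Q_n\setminus\bigcup_iE_{n,i}\Big)&\leq\beta\big(\rho_n^N+M|\mu|(B_{r_n}\setminus E_n)+\e Ma_n\big)\\
&\leq\beta\big(1-\delta^N+\e+o(1)\big)Ma_n.
\end{split}
\end{equation}
We add \eqref{off} to the $M$ inequalities \eqref{on} and divide by $t_n\rho_n^N=cMa_n$. As $c\geq\delta^N$, Lemma \ref{tubes} yields
\[
f^\infty(x_0,P)\leq\liminf_n\frac{\F(\Theta_n;Q_n)}{t_n\rho_n^N}\leq\frac{D(x_0)+\beta(1-\delta^N+\e)}{\delta^N}.
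\]
It remains to let $\e\to0^+$ and $\delta\to1^-$.
\end{proof}

\subsection{The rectifiable terms}

Here we compare two Dirichlet problems as in \cite[Section 4.2]{BZ}, with Lemma \ref{loc} in place of the approximate differentiability of $u$.

\begin{Proposition}\label{rect}
Assertion {\rm ii)} of Theorem \ref{main} holds.
\end{Proposition}

\begin{proof}
For $x_0\in R$ let $\mu_r(E):=r^{-\ell}\mu(x_0+rE)$, and write $\theta=\theta(x_0)$, $T=T_{x_0}R$. By \cite[Theorem 2.83]{AFP} and the Besicovitch differentiation theorem, for $\Hl$-a.e.\ $x_0\in R$ we have, locally in $\R^N$ as $r\to0^+$,
\begin{equation}\label{tan}
\mu_r\ws\theta\Hl\res T,\qquad|\mu_r|\ws|\theta|\Hl\res T.
\end{equation}
For $\ell=0$ this is immediate. By Lemma \ref{global} we may also assume that
\[
\widetilde D(x_0):=\lim_{r\to0^+}\frac{\F(\mu;B_r)}{\kappa_\ell r^\ell}=\lim_{r\to0^+}\frac{m(\mu;B_r)}{\kappa_\ell r^\ell}
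\]
exists and is finite. By (H3), $\F(\mu;R)=\int_R\widetilde D\,d\Hl$.

The measure $\theta\Hl\res T$ is $\A$-free, being a limit of $\A$-free measures. Its Fourier transform is a non-zero multiple of $\theta\mathcal H^{N-\ell}\res T^\perp$, so $\theta\in W_T$. By Lemma \ref{flat}, $\sigma:=\theta\Hl\res(x_0+T)$ belongs to $\X$.

Fix $\delta\in(0,1)$ and $\varphi\in C_c^\infty(B(0,1);[0,1])$ with $\varphi=1$ on $B(0,\delta)$, and set $\varphi_r:=\varphi((\cdot-x_0)/r)$. Let $(\mu^1,\mu^2)$ be either $(\mu,\sigma)$ or $(\sigma,\mu)$. We apply Lemma \ref{loc} to $\pm(\mu_r-\theta\Hl\res T)$, which tends weakly* to zero in $B(0,1)$, and scale back. This gives functions $e_r$ such that
\[
\nu_r:=\varphi_r(\mu^1-\mu^2)+e_r\in\X_c(B_r),\qquad\|e_r\|_{L^1}=o(r^\ell).
\]
For any $\nu\in\X_c(B_{\delta r})$, the measure $\mu^2+\nu_r+\nu$ is a competitor for $m(\mu^2;B_r)$. In $B_{\delta r}$ it equals $\mu^1+\nu+e_r$. In $B_r\setminus B_{\delta r}$ its variation is at most $|\mu|+|\sigma|+|e_r|$. We use Proposition \ref{Lip} in the first set and (H3) in the second, and take the infimum over $\nu$. By \eqref{tan},
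\[
m(\mu^2;B_r)\leq m(\mu^1;B_{\delta r})+2\beta|\theta|(1-\delta^\ell)\kappa_\ell r^\ell+o(r^\ell).
\]
Divide by $\kappa_\ell r^\ell$, take the upper limit as $r\to0^+$, and let $\delta\to1^-$. The two choices of $(\mu^1,\mu^2)$ give $g_\ell(x_0,\theta,T)\leq\widetilde D(x_0)$ and $\widetilde D(x_0)\leq g_\ell(x_0,\theta,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (H3), $\F(\mu;\cdot)$ is absolutely continuous with respect to $\LN$ on $\Omega\setminus\Sigma_u$, and with respect to $|\mu|$ on $\Sigma_u$. So i) follows from Propositions \ref{bulk}, \ref{ub} and \ref{lb} and the first assertion of Proposition \ref{struct}. Part ii) is Proposition \ref{rect}. Part iii) follows from i), ii) and Proposition \ref{struct}. The last sentence of the theorem is Proposition \ref{propD}.
\end{proof}

\begin{Remark}\label{rem}
We add three comments.
\begin{itemize}
\item[i)] The lower bound in (H3) is not needed for the existence of a representation. Without it, one applies the theorem to $\F(u;A)+|\B u|(A)$ and subtracts the norm from all the densities.
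\item[ii)] If $\theta\in W_T\setminus\{0\}$ and $\ell=\dim T>d(\theta)$, then $g_\ell(x,\theta,T)=f^\infty(x,\theta)$. Indeed, both i) and ii) of Theorem \ref{main} apply to $\theta\Hl\res(x+T)$, and both densities are continuous in $x$ by \eqref{transl}. For $\ell=d(\theta)$ the equality fails in general, as the subadditive energies of \cite{BB} for $\ell=0$ and of \cite{BW} for $\ell=1$ show.
\item[iii)] Suppose that every smooth $\A$-free field in a ball has the form $\B w$ with $w$ smooth. By the Poincar\'e lemma this is so for divergence-free matrix fields and for closed currents. Then every $\A$-free measure agrees, near each point, with an element of $\X$. To see this, use \eqref{split} with $\varphi=1$ in a ball: there $e$ is $\A$-free, and it is smooth because $H$ is smooth away from the origin. Hence Theorem \ref{main} also represents sequentially weakly* lower semi-continuous functionals defined on all $\A$-free measures and satisfying the analogues of (H1), (H3) and (H4).
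\end{itemize}
\end{Remark}

\subsection{Relaxation and homogenisation}\label{cons}

In this subsection $BV^\B(\Omega)$ carries the metric of $W^{k-1,1}(\Omega;V)$. The first result follows from Theorem \ref{main} by the localisation method of \cite{DM}. For a constant sequence it is a relaxation theorem.

\begin{Corollary}\label{Gamma}
Let $F_n:BV^\B(\Omega)\times\mathcal O(\Omega)\to[0,+\infty)$ satisfy {\rm(H1)} and {\rm(H3)} with fixed $\alpha,\beta$. Let $\e_n\to0^+$ and assume that $F_n$ satisfies {\rm(H4)} with $\omega=0$ for all $z\in\e_n\mathbb Z^N$. Then, along a subsequence, $F_n(\cdot;A)$ $\Gamma$-converges for every $A\in\mathcal O(\Omega)$. The limit $\F$ satisfies the conclusions of Theorem \ref{main}, with densities independent of $x$.
\end{Corollary}

\begin{proof}
Let $\F'$ and $\F''$ be the lower and upper $\Gamma$-limits. Both satisfy (H2) and (H3). By \cite[Theorem 8.5]{DM} and a diagonal argument, we may assume that they agree on a countable family of open sets which contains a set between any $A'\Subset A$. Then $\F''(u;A')\leq\F'(u;A)$ whenever $A'\Subset A$.

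We claim that, for open sets $A'\Subset A$ and $U$,
\begin{equation}\label{sub}
\F''(u;A'\cup U)\leq\F''(u;A)+\F''(u;U).
\end{equation}
Let $u_n,v_n\to u$ realise the two terms on the right. Choose $\varphi_1,\dots,\varphi_J\in C_c^\infty(A;[0,1])$, equal to $1$ near $\overline{A'}$, such that the sets $K_j:=\overline{\{0<\varphi_j<1\}}$ are pairwise disjoint. By locality and (H3),
\begin{align*}
F_n(\varphi_ju_n+(1-\varphi_j)v_n;A'\cup U)\leq{}&F_n(u_n;A)+F_n(v_n;U)+C_J\|u_n-v_n\|_{W^{k-1,1}}\\
&+\beta(\LN+|\B u_n|+|\B v_n|)(K_j\cap U).
\end{align*}
By (H3), for some $j=j(n)$ the last term is at most $C/J$, with $C$ independent of $n$ and $J$. Letting $n\to+\infty$ and then $J\to+\infty$ proves \eqref{sub}.

Given an open set $A_0$, apply \eqref{sub} with $K\subset A'\Subset A\Subset A_0$, where $K$ is compact, and $U=A_0\setminus K$. By (H3), it follows that $\F''(u;\cdot)$ is inner regular, so $\F'=\F''=:\F$. This set function is subadditive, by \eqref{sub} and inner regularity. It is superadditive on disjoint open sets because $\F'$ is. The De Giorgi--Letta criterion \cite[Theorem 1.53]{AFP} gives (H1).

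It remains to prove (H4) with $\omega=0$. Let $\B v=\tau_z\B u$ in $A+z$, so that $p:=\tau_{-z}v-u$ satisfies $\B p=0$ in $A$. Take a recovery sequence $u_n$ for $\F(u;A)$ and points $z_n\in\e_n\mathbb Z^N$ converging to $z$. Let $A'\Subset A$ and let $\varphi\in C_c^\infty(A)$ equal $1$ near $\overline{A'}$. The functions
\[
v_n:=(1-\tau_z\varphi)v+\tau_{z_n}\big(\varphi(u_n+p)\big)
\]
converge to $v$. For large $n$ we have $\B v_n=\tau_{z_n}\B u_n$ in $A'+z$, and hence $F_n(v_n;A'+z)\leq F_n(u_n;A)$. Thus $\F(v;A'+z)\leq\F(u;A)$. By inner regularity and symmetry, $\F(v;A+z)=\F(u;A)$.
\end{proof}

\begin{Corollary}\label{criterion}
Assume {\rm(D)}. Let $F$ be given by the right-hand side of \eqref{rep}, with densities $\bar f$, $\bar g_\ell$ and $\bar f^\infty$ independent of $x$. Suppose that $\bar f$ is continuous, that $\bar g_\ell$ is Borel, and that
\[
\alpha|\Xi|\leq\bar f(\Xi)\leq\beta(1+|\Xi|),\qquad\alpha|\theta|\leq\bar g_\ell(\theta,T)\leq\beta|\theta|.
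\]
Fix a ball $B\subset\Omega$ with centre $x_0$. Then $F(\cdot;A)$ is lower semi-continuous for every $A\in\mathcal O(\Omega)$ if and only if $F(\cdot;B)$ is lower semi-continuous at each $u$ such that either $\B u=\Xi\LN$ with $\Xi\in W$, or
\[
\B u=\theta\Hl\res(x_0+T)\quad\text{with }\theta\in W_T\setminus\{0\},\ \ell=\dim T=d(\theta)<N.
\]
\end{Corollary}

\begin{proof}
Only sufficiency needs a proof. By Corollary \ref{Gamma} with $F_n=F$, the relaxation $\F$ of $F$ has the form \eqref{rep}, with densities $f$ and $g_\ell$ independent of $x$. By assumption, $\F(u;B)=F(u;B)$ for the fields listed in the statement. The constant fields give $f=\bar f$, and hence $f^\infty=\bar f^\infty$. The flat concentrations then give $g_\ell=\bar g_\ell$ at all the arguments that occur in \eqref{rep}. So $\F=F$.
\end{proof}

\appendix

\section{Operators satisfying condition (D)}

Recall that $\B$ is $\mathbb C$-elliptic if the complexification of $\B(\zeta)$ is injective for every $\zeta\in\mathbb C^N\setminus\{0\}$. Cases a) and b) below were observed in \cite[Section 1]{ADHR}. Case d) is due to Arroyo-Rabasa \cite{AR}, whose argument we give in a form valid for any order.

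\begin{Proposition}\label{propD}
Condition {\rm(D)} holds in each of the following cases:
\begin{itemize}
\item[a)] $\B$ has an annihilator of first order;
\item[b)] $\B$ has an annihilator consisting of a single second order equation;
\item[c)] $N\leq2$;
\item[d)] $\B$ is $\mathbb C$-elliptic.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $Z_P:=\{\xi\in\R^N:\A(\xi)P=0\}$. By \eqref{exact}, $d(P)$ is the least codimension of a subspace contained in $Z_P$. Condition (D) asks for a subspace of dimension $d(P)$ that meets $Z_P$ only at the origin. Such a subspace exists if $Z_P$ is itself a subspace. It also exists if $Z_P$ is a finite non-empty union of lines, since then $d(P)=N-1$ and a generic hyperplane will do. In case a) the first alternative holds, and in case c) one of the two always holds.

In case b), $Z_P$ is the zero set of a quadratic form. Up to a change of sign, the form has $p$ positive and $q\leq p$ negative eigenvalues. It vanishes on a subspace of dimension $N-p$, so $d(P)\leq p$, and it is definite on a subspace of dimension $p$. This gives (D).

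In case d), we may assume that $P\neq0$. Let $Y$ be the set of $[\zeta]\in\mathbb P^{N-1}(\mathbb C)$ such that $P\in\im\B(\zeta)$. As $\B(\zeta)$ is injective, $Y$ is defined by the vanishing of the minors of order $\dim V+1$ of the matrix $(\B(\zeta),P)$. So $Y$ is a projective algebraic set. For $[\zeta]\in Y$ let $a(\zeta)\neq0$ be the unique solution of $\B(\zeta)a=P$. By Cramer's rule, $a$ is locally given by rational functions, and it is homogeneous of degree $-k$. Hence $[\zeta]\mapsto a(\zeta)\otimes\zeta^{\otimes k}$ is a regular map on $Y$, and so it is constant on each irreducible component. A non-zero tensor $a\otimes\zeta^{\otimes k}$ determines $[\zeta]$, so $Y$ is finite. Thus $Z_P$ is either $\{0\}$ or a finite union of lines.
\end{proof}

\end{document}
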